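\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bf #1}}
\newcommand{\claim}[1]{\medskip\par\noindent\emph{#1}}
\def\claimqed{\hfill$\diamond$}
\def\Aut{{\rm Aut}}

\begin{document}

\title{Reconstruction of Permutation Graphs and Two-Dimensional Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reconstruction Conjecture of Kelly and Ulam states that a graph on at least three vertices is
determined by its vertex-deleted subgraphs. We prove it for all sufficiently large permutation
graphs. We also prove its analogue for all sufficiently large posets of dimension at most two.

Klav\'ik and Zeman determined the automorphism groups of permutation graphs from their action on
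geometric representations. We apply this idea to isomorphisms between vertex-deleted subgraphs. If
many of these subgraphs have an almost unique representation, three of the isomorphisms merge into an
isomorphism of the whole graphs. Otherwise the graph decomposes in a way which allows us to put a
deleted vertex back.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

How much of a finite structure can be read from its proper parts? The best known form of this
question was posed for graphs by Kelly and Ulam~\cite{kelly,ulam}, and it is one of the oldest open
problems of graph theory.

\heading{The Reconstruction Conjecture.}
The subgraphs $X-v$ of a graph $X$, taken up to isomorphism, are called its \emph{cards}.

\begin{definition}
Graphs $X$ and $Y$ are \emph{hypomorphic} if they have the same multiset of cards. A graph $X$ is
\emph{reconstructible} if every graph hypomorphic to $X$ is isomorphic to $X$.
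\end{definition}

The conjecture states that every graph on at least three vertices is reconstructible. It holds for
trees, disconnected graphs, regular graphs and outerplanar graphs; see the surveys~\cite{bh,survey}.
McKay~\cite{mckay} verified it for graphs with at most 13 vertices. Among intersection-defined
classes, von Rimscha~\cite{rimscha} proved it for unit interval graphs, and Heinrich, Kiyomi, Otachi
and Schweitzer~\cite{interval} for all interval graphs.

\heading{Permutation Graphs.}
A \emph{representation} of a graph $X$ on $n$ vertices is a pair of bijections
$x,y\colon V(X)\to\{1,\dots,n\}$ such that
$$uv\in E(X)\iff \bigl(x(u)-x(v)\bigr)\bigl(y(u)-y(v)\bigr)<0 .$$
Graphs which have a representation are \emph{permutation graphs}. Kiyomi, Saitoh and Uehara gave a
polynomial-time algorithm which finds a permutation graph with given cards~\cite{ksu1}, and they
proved that bipartite permutation graphs are reconstructible~\cite{ksu2}. To our knowledge, the
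conjecture has remained open for the whole class.

\begin{theorem} \label{thm:graphs}
There exists $n_0$ such that every permutation graph with at least $n_0$ vertices is reconstructible.
\end{theorem}

The second graph is not assumed to be a permutation graph. The constant $n_0$ is computable but very
large. So the theorem falls short of the full conjecture for this class by finitely many graphs, those
of the orders $14\le n<n_0$.

\heading{Posets of Dimension Two.}
Cards and reconstructibility are defined in the same way for posets, and Sands~\cite{sands} asked
whether all posets with at least four elements are reconstructible. Kratsch and Rampon proved this for
disconnected posets, linear sums and interval orders~\cite{kr1}, and for posets of width
two~\cite{kr2}. Width three was recently treated by Cintioli~\cite{cintioli}. A poset has
\emph{dimension at most two} if it is the intersection of two linear orders; equivalently, if its
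comparability graph is a permutation graph~\cite{dm}. This class contains all posets of width two, and
its members can have any width.

\begin{theorem} \label{thm:posets}
There exists $n_1$ such that every poset of dimension at most two with at least $n_1$ elements is
reconstructible.
\end{theorem}

\heading{Geometric Representations.}
Klav\'ik and Zeman~\cite{kz} study $\Aut(X)$ through its action on the set of all representations of
$X$, which is described by the modular decomposition. A prime permutation graph has only four
representations, and so it has at most four automorphisms. We let an isomorphism $X-v\to Y-w$ act on
representations in the same way. If $X-v$ is close to being prime, this action fixes the image of
almost every vertex up to one unit in each coordinate. Isomorphisms of different cards then have to
agree almost everywhere, and they can be merged.

This argument needs many cards which are close to being prime, and a long path has only a few. Our
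second ingredient is a description of the graphs with this defect. It uses no geometry.

\heading{Related Results.}
A permutation of length at least five is determined by its one-point deletions~\cite{smith,ginsburg}.
This does not give Theorem~\ref{thm:graphs}, since a card does not remember its representation and may
have exponentially many of them. The use of modules in reconstruction goes back to Ille and
Basso-Gerbelli~\cite{ille,bgi} and was developed by Brignall, Georgiou and Waters~\cite{bgw}. The
counting in Section~\ref{sec:excess} follows their approach. The vertex sequences which appear in
Section~\ref{sec:cutting} are known as pin sequences~\cite{bhv} or chains~\cite{ckos}.

\heading{Outline.}
Section~\ref{sec:prelim} contains notation and known results. In Section~\ref{sec:action}, we study
the action of isomorphisms of cards on representations. Section~\ref{sec:excess} deals with graphs
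which are far from being prime, and Section~\ref{sec:cutting} with graphs whose cards are far from
being prime. We prove Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs} and
Theorem~\ref{thm:posets} in Section~\ref{sec:posets}. The last section lists open problems.

\section{Preliminaries} \label{sec:prelim}

We denote graphs by $X$ and $Y$, their order by $n$, the complement by $\overline X$ and induced
subgraphs by $X[A]$. We use the following standard facts for $n\ge 3$; see~\cite{bh}. By \emph{Kelly's
Lemma}, hypomorphic graphs contain equally many induced copies of each graph on fewer than $n$
vertices, and the same holds for posets. Hypomorphic graphs have the same number of edges. Hence
$X-v\cong Y-w$ implies $\deg v=\deg w$, and the degree sequences are equal. If $X$ or $\overline X$ is
disconnected, then $X$ is reconstructible.

\subsection{Modules}

The \emph{value} of a vertex $z$ on a vertex $u$ is $1$ if they are adjacent, and $0$ otherwise. A
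vertex $z\notin A$ is \emph{uniform} on a set $A$ if it has the same value on all vertices of $A$.
Otherwise $z$ \emph{splits} $A$. A \emph{module} is a set with no splitter. A graph on at least four
vertices is \emph{prime} if each of its proper modules has at most one vertex.

Let $X$ and $\overline X$ be connected, with $n\ge2$. Gallai~\cite{gallai} proved that the maximal
proper modules partition $V(X)$. We call them \emph{blocks}. Contracting each block to a vertex gives
a prime graph $K$, called the \emph{skeleton}, and $n-|V(K)|$ is the \emph{excess} of $X$. Gallai also
proved the following.

\begin{lemma}[Gallai~\cite{gallai}] \label{lem:gallai}
Let $X$ and $\overline X$ be connected. In a transitive orientation of $X$, all edges between two
given blocks have the same direction. The skeleton has at most two transitive orientations, which are
reverse to each other.
\end{lemma}

\begin{definition}
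A graph $X$ is \emph{almost prime} if $X$ and $\overline X$ are connected and the excess is at most
$10$. A vertex $v$ is \emph{cutting} if $X-v$ has a module $M$ with $24\le|M|\le n-25$.
\end{definition}

In an almost prime graph, every proper module has at most $11$ vertices, and at most $20$ vertices lie
in non-singleton blocks. None of the latter is cutting, because deleting it preserves the skeleton.
Being cutting is a property of the card, so hypomorphic graphs have equally many cutting vertices.

\subsection{Representations}

We view a representation as a set of points in the $n\times n$ grid. The exchange of $x$ and $y$ and
the reversal of both coordinates generate a group $\mathbb Z_2^2$ of \emph{symmetries}, which acts on
the representations of $X$. We need the following form of the results of~\cite[Section~6]{kz}.

\begin{lemma} \label{lem:unique}
Let $B$ be a module of a permutation graph $X$, with $|B|\ge2$, such that $X[B]$ and its complement
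are connected. In every representation of $X$, the set $B$ and each block of $X[B]$ are intervals in
both coordinates. For any two representations, after applying a symmetry to one of them, these blocks
come in the same $x$-order and in the same $y$-order. A prime permutation graph has at most four
automorphisms.
\end{lemma}

\begin{proof}
Suppose that $z\notin B$ has vertices of $B$ on both sides in some coordinate. Since $z$ is uniform on
$B$, the two parts of $B$ are completely adjacent or completely non-adjacent, which is impossible. So
$B$ is an interval. The $x$-order transitively orients $X[B]$ and its complement, and these two
orientations determine both orders on $B$. By Lemma~\ref{lem:gallai}, the blocks are intervals, and
there are at most four possible pairs of orientations between the blocks. The symmetries produce all
four. Finally, a prime permutation graph has at most four representations, and only the identity
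automorphism preserves one of them.
\end{proof}

\section{Isomorphisms of Cards Acting on Representations} \label{sec:action}

In this section, $X$ and $Y$ are almost prime permutation graphs on $n\ge71$ vertices, each with a
fixed representation. An isomorphism $\psi\colon X-v\to Y-w$ transfers the representation of $Y$ to
the card $X-v$, which also inherits a representation from $X$. We compare the two.

\begin{lemma} \label{lem:onecard}
Let $v$ be non-cutting and let $\psi\colon X-v\to Y-w$ be an isomorphism. After applying a symmetry to
the representation of $Y$, there are integers $\delta,\delta'\in[-24,24]$ such that:
\begin{itemize}
\item[\rm(a)] For all but at most $89$ vertices $u$ of $X-v$,
$$x(\psi(u))-x(u)\in\{\delta,\delta+1\}\quad\text{and}\quad y(\psi(u))-y(u)\in\{\delta',\delta'+1\}.$$
\item[\rm(b)] For every $u$, either $|x(\psi(u))-x(u)|\le46$, or $x(\psi(u))$ is one of the first $24$
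or the last $24$ coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
Every module of $X-v$ has at most $23$ or at least $n-24$ vertices. Let $B$ be a minimal module of the
second kind. Then all proper modules of $X[B]$ have at most $23$ vertices. If $X[B]$ or its complement
were disconnected, some union of components would be a module of size between $24$ and $46$. So
Lemma~\ref{lem:unique} applies to $B$ in $X-v$. We choose the symmetry so that $\psi$ preserves both
orders of the blocks of $X[B]$.

We call $u$ \emph{regular} if it forms a singleton block of $X[B]$. At most $23$ vertices of $X-v$ lie
outside $B$. A non-singleton block of $X[B]$ is an interval of $X-v$ in both coordinates. Either it is
a module of $X$, or $v$ lies between two of its vertices in some coordinate. The blocks of the first
kind contain at most $20$ vertices in total, and there are at most two blocks of the second kind. So
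at most $23+20+46=89$ vertices of $X-v$ are not regular.

Let $p\le 23$ vertices precede $B$ in the $x$-order of $X-v$, and let $q\le23$ vertices precede
$\psi(B)$ in the $x$-order of $Y-w$. For regular $u$, we have
$$x(\psi(u))-x(u)=q-p+[\,x(w)<x(\psi(u))\,]-[\,x(v)<x(u)\,],$$
where a bracket equals $1$ if the inequality holds, and $0$ otherwise. Suppose that the difference of
the brackets is $1$ for a regular $u$ and $-1$ for a regular $u'$. Then $x(u)<x(v)<x(u')$ and
$x(\psi(u'))<x(w)<x(\psi(u))$, although $\psi$ preserves the order of the blocks. So the left side
takes at most two consecutive values. The same holds for $y$, and (a) follows.

For the other vertices of $B$, the position inside the block adds an error of at most $22$. A vertex
outside $B$ is mapped outside the interval $\psi(B)$. This gives (b).
\end{proof}

We now merge the isomorphisms of different cards. A \emph{sunflower} is a family of sets in which all
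pairs have the same intersection, called the \emph{core}. By Erd\H os and Rado~\cite{er}, for all $k$
and $r$, every large enough family of sets of size at most $k$ contains a sunflower with $r$ members.

\begin{lemma} \label{lem:merge}
There is an absolute constant $c$ with the following property. Suppose that more than $c$ non-cutting
vertices $v$ of $X$ are given, each with an isomorphism $\psi_v$ from $X-v$ to a card of $Y$. Then
there is an isomorphism $X\to Y$ which agrees on each pair of vertices with some $\psi_v$.
\end{lemma}

\begin{proof}
We keep a fraction $1/(4\cdot49^2)$ of the given vertices for which Lemma~\ref{lem:onecard} holds with
the same symmetry and the same $\delta,\delta'$. We apply this symmetry to $Y$. To each $u\in V(X)$,
we assign the square
$$\{x(u)+\delta,\ x(u)+\delta+1\}\times\{y(u)+\delta',\ y(u)+\delta'+1\}.$$
If it contains exactly one point of $Y$, we denote this point by $\varphi(u)$. Two points in one
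square are consecutive in both coordinates, so they form a module of $Y$. Hence at most $20$ squares
contain two points.

Let $A_v$ be the set of all $u$ for which $\psi_v(u)$ and $\varphi(u)$ are different or not both
defined. By Lemma~\ref{lem:onecard}(a), $|A_v|\le1+89+20=110$. Since $v\in A_v$, each set occurs for
at most $110$ vertices $v$. For large $c$, we find a large sunflower among the sets $A_v$. Let $A$ be
its core, and discard the members with $v\in A$. By Lemma~\ref{lem:onecard}(b), each vertex has at
most $141$ possible images, so there are at most $141^{110}$ possible restrictions of $\psi_v$ to $A$.
Thus three members $v_1,v_2,v_3$ have the same restriction.

Let $\psi$ be equal to this restriction on $A$, and to $\varphi$ outside $A$. The three sets
$A_{v_i}\setminus A$ are disjoint, so any two vertices $u,u'$ are both avoided by one of them. For
this $i$, the map $\psi$ is defined on $\{u,u'\}$ and agrees there with $\psi_{v_i}$. Therefore $\psi$
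is injective and preserves edges and non-edges.
\end{proof}

\section{Reconstruction of Graphs with Large Excess} \label{sec:excess}

In this section, the geometry enters only through the bound on the number of automorphisms of the
skeleton. We use a theorem of Schmerl and Trotter~\cite{st}: a prime graph on $n\ge7$ vertices has a
prime induced subgraph on $n-1$ or $n-2$ vertices.

\begin{lemma} \label{lem:excess}
A permutation graph on $n\ge 7$ vertices which is not almost prime is reconstructible.
\end{lemma}

\begin{proof}
Let $X$ be this graph and let $Y$ be hypomorphic to it. We may assume that $X$, $Y$ and their
complements are connected. The skeleton $K$ of $X$ has $k\le n-11$ vertices. A prime induced subgraph
of $X$ lies in one block or meets each block at most once, so it has at most $n-3$ vertices. By
Kelly's Lemma and~\cite{st}, the graph $Y$ is not prime.

A card is \emph{inner} if the deleted vertex lies in a non-singleton block. An inner card of $X$ has
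the skeleton $K$. Any other card of $X$ is disconnected, has a disconnected complement, or has a
skeleton with fewer than $k$ vertices. The same argument applies to $Y$. Hence $Y$ also has the
skeleton $K$, and the two graphs have the same multiset of inner cards. Let $N$ be the number of inner
cards. Both graphs have $n-N$ singleton blocks, and so both have $q=k-(n-N)$ non-singleton blocks. For
$z\in V(K)$, we denote the subgraphs induced by the corresponding blocks by $X_z$ and $Y_z$.

\emph{Case 1: $q=1$.} The non-singleton block has $N\ge12$ vertices, so it is still the only
non-singleton block in each inner card. We may therefore assume that it corresponds to the same vertex
$z$ in $X$ and in $Y$. The inner cards also show that $X_z$ and $Y_z$ are hypomorphic.

We count induced copies of $X_z$ in $X$ and in $Y$. An $N$-element set other than the block meets the
block in a proper subset. The subgraph it induces depends only on the isomorphism type of this subset
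and on the part outside the block. By Kelly's Lemma for $X_z$ and $Y_z$, such sets give equally many
copies in both graphs. By Kelly's Lemma for $X$ and $Y$, the remaining set gives a copy in $Y$ as
well. So $Y_z\cong X_z$ and $X\cong Y$.

\emph{Case 2: $q\ge2$.} All blocks have fewer than $N$ vertices. Let $a_F$ be the number of blocks of
$X$ isomorphic to a graph $F$, where $2\le|V(F)|<N$. The total number of blocks isomorphic to $F$ in
all inner cards is
$$a_F\bigl(N-|V(F)|\bigr)+\sum_{F'}a_{F'}\,d(F',F),$$
where $F'$ has one vertex more than $F$, and $d(F',F)$ counts the cards of $F'$ isomorphic to $F$. By
downward induction on $|V(F)|$, the graphs $X$ and $Y$ have the same multiset of blocks.

Suppose that $X\not\cong Y$. For each non-singleton block $X_z$, we delete one of its vertices and
match the result with an inner card of $Y$. We obtain $\gamma\in\Aut(K)$ and $z'\in V(K)$ such that
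the card of $Y$ misses a vertex of $Y_{\gamma(z')}$, and $X_u\cong Y_{\gamma(u)}$ for all
$u\notin\{z,z'\}$. If $z'=z$, the equality of the multisets gives $X_z\cong Y_{\gamma(z)}$, and
$X\cong Y$. Thus $z'\ne z$, and the orders of the blocks satisfy
$$|Y_{\gamma(z)}|=|X_z|-1,\qquad |Y_{\gamma(z')}|=|X_{z'}|+1.$$
The equality of the multisets now gives $|X_{z'}|=|X_z|-1$. Further, $\gamma$ determines $z$, as the
only vertex with $|X_z|>|Y_{\gamma(z)}|$. By Lemma~\ref{lem:unique}, $q\le|\Aut(K)|\le4$.

So there are at most four non-singleton blocks, and for each of them some block has exactly one vertex
fewer. The excess is then at most $1+2+3+4=10$, a contradiction.
\end{proof}

\section{Reconstruction of Graphs with Many Cutting Vertices} \label{sec:cutting}

In this section, $X$ is an arbitrary almost prime graph, $V=V(X)$, and $Z$ is the set of its
non-cutting vertices. Every proper subset of $V$ with at least $12$ vertices has a splitter. We first
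describe the cutting vertices, and then use the description to extend an isomorphism of cards.

\subsection{Limbs}

A \emph{limb} is a set $M$ with at least $13$ vertices and exactly one splitter $v$, such that
$M\cup\{v\}\ne V$. We call $v$ the \emph{root} of $M$. A limb is \emph{thick} if $24\le|M|\le n-25$.
So the cutting vertices are exactly the roots of thick limbs.

\begin{lemma} \label{lem:sublimb}
Let $M$ be a limb with the root $v$, and let $u\in M$ be cutting. Then $v$ is uniform on
$M\setminus\{u\}$, or $u$ is the root of a limb contained in $M$. If $M$ is thick, the latter always
holds.
\end{lemma}

\begin{proof}
Let $L$ be a thick limb with the root $u$.

\emph{Case 1: $v\in L$ and $L\cap M=\emptyset$.} Choose $z\in L\setminus\{v\}$. Each vertex of
$M\setminus\{u\}$ has the same value on $v$ as on $z$, and $z$ is uniform on $M$. So $v$ is uniform on
$M\setminus\{u\}$.

\emph{Case 2: $v\in L$ and $L\cap M\ne\emptyset$.} The set $L\cup M$ has no splitter, so it equals
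$V$. Hence $D=V\setminus(L\cup\{u\})$ is contained in $M$, and $|D|\ge24$. Choose
$z\notin M\cup\{v\}$. Then $z\in L$, and $z$ is uniform on $D$. Each vertex of $D$ is uniform on $L$,
so all values between $D$ and $L$ are equal. Thus $D$ is a limb with the root $u$.

\emph{Case 3: $v\notin L$.} If $M\setminus\{u\}\subseteq L$, then $v$ is uniform on this set.
Otherwise, choose $d\in M\setminus(L\cup\{u\})$. It is uniform on $L$, and each vertex of
$L\setminus M$ is uniform on $M$. So all values between $L\setminus M$ and $M$ are equal, and
$L\setminus M$ is a module. Therefore $|L\cap M|\ge24-11=13$. Only $u$ can split $L\cap M$, so this
set is a limb with the root $u$.

Finally, if $M$ is thick and $v$ is uniform on $M\setminus\{u\}$, then $M\setminus\{u\}$ is a limb
with the root $u$.
\end{proof}

\begin{lemma} \label{lem:twelve}
Every limb contains at least $12$ vertices of $Z$.
\end{lemma}

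\begin{proof}
Let $M$ be a minimal counterexample, with the root $v$. It contains two cutting vertices $u$ and $u'$.
Since $v$ splits $M$, it is not uniform on both $M\setminus\{u\}$ and $M\setminus\{u'\}$. So
Lemma~\ref{lem:sublimb} gives a limb properly contained in $M$, which is a smaller counterexample.
\end{proof}

The \emph{trace} of a limb $M$ is the set $M\cap Z$.

\begin{lemma} \label{lem:chain}
The thick limbs with a given trace, if there are any, form a sequence
$M_a\subset M_{a+1}\subset\dots\subset M_b$ such that $|M_i|=i$ and $M_{i+1}=M_i\cup\{v_i\}$, where
$v_i$ is the root of $M_i$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be thick limbs with the same trace and with the roots $v$ and $v'$. We first show:
\begin{equation} \label{eq:inner}
\text{every $u\in M'\setminus(M\cup\{v\})$ is the root of a limb $L\subseteq M'$ with $v\in L$.}
\end{equation}
Since $u\notin Z$, it is the root of a limb $L\subseteq M'$ by Lemma~\ref{lem:sublimb}. We have
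$L\cap Z\subseteq M$, so $L\cap M$ has a splitter by Lemma~\ref{lem:twelve}. This splitter is not $u$,
because $u$ is uniform on $M$. So it lies in $L\setminus M$, and it equals $v$.

In particular, $M'\not\subseteq M$ implies $v\in M'$. Suppose that neither limb contains the other.
Then $v\in M'$ and $v'\in M$. By Case~2 in the proof of Lemma~\ref{lem:sublimb}, the set
$V\setminus(M'\cup\{v'\})$ is a limb contained in $M$. It is disjoint from $M'$, so it is disjoint
from $Z$, contrary to Lemma~\ref{lem:twelve}. Hence the limbs are nested.

Let $M\subset M'$ be consecutive; then $v\in M'$. If $M'\ne M\cup\{v\}$, we take $u$ and $L$
from~\eqref{eq:inner}. The sets $M$ and $L$ intersect and $v\in L$, so only $u$ can split $M\cup L$.
Thus $M\cup L$ is a thick limb with the same trace, strictly between $M$ and $M'$. This is a
contradiction.
\end{proof}

We call this sequence a \emph{chain}. For $a<i\le b$, the root $v_i$ is uniform on $M_{i-1}$ and
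splits $M_{i-1}\cup\{v_{i-1}\}$. So there is a \emph{letter} $\lambda_i\in\{0,1\}$ such that
\begin{equation} \label{eq:letters}
\text{$v_i$ has the value $\lambda_i$ on $M_{i-1}$, and the value $1-\lambda_i$ on $v_{i-1}$.}
\end{equation}
Note that $M_{i-1}$ contains $v_a,\dots,v_{i-2}$ and has at least $24$ vertices. We say that $\lambda$
\emph{changes at $j$} if $\lambda_j\ne\lambda_{j+1}$.

\subsection{Restoring the Deleted Vertex}

\begin{lemma} \label{lem:restore}
For every $c$, there exists $n(c)$ with the following property. If $X$ and $Y$ are hypomorphic almost
prime graphs with at least $n(c)$ vertices, of which at most $c$ are non-cutting, then $X\cong Y$.
\end{lemma}

\begin{proof}
For each cutting vertex $v$ of $X$, we choose a thick limb $M$ with the root $v$, and an isomorphism
from $X-v$ to a card $Y-w$. It maps $M$ to a thick limb of $Y$ with the root $w$. Each graph has at
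most $2^c$ chains, so one pair of chains is used at least $(n-c)/4^c$ times.

We restrict these two chains to their common range of sizes $[a,b]$. We denote their limbs, roots and
letters by $M_i,v_i,\lambda_i$ in $X$, and by $N_i,w_i,\mu_i$ in $Y$. We have a set $S\subseteq[a,b]$
with $|S|\ge(n-c)/4^c$, and for each $s\in S$ an isomorphism
$$\psi_s\colon X-v_s\to Y-w_s,\qquad \psi_s(M_s)=N_s.$$

\claim{Claim 1: If $a<s<b$, $\psi_s(v_{s-1})=w_{s-1}$ and $\psi_s(v_{s+1})=w_{s+1}$, then $\psi_s$
extends to an isomorphism $X\to Y$.}
A vertex outside $M_{s+1}$ has the same value on $v_s$ as on $M_s$, with the single exception of
$v_{s+1}$. The same holds in $Y$. So $\psi_s$ maps the neighbors of $v_s$ outside $M_s$ onto the
neighbors of $w_s$ outside $N_s$. By~\eqref{eq:letters}, $v_s$ has one neighbor in $M_s$ if
$\lambda_s=0$, and $s-1$ neighbors otherwise. Since $\deg v_s=\deg w_s$, we get $\lambda_s=\mu_s$. So
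the neighbors inside $M_s$ and $N_s$ correspond as well.\claimqed

\claim{Claim 2: If $\lambda$ changes at some $j\in[a+5,s-5]$, then $\psi_s(v_{s-1})=w_{s-1}$.}
Put $z_i=\psi_s^{-1}(w_{s-i})$. By~\eqref{eq:letters} for $Y$, if $1\le i<s-a$, then $z_i$ is uniform
on $M_s\setminus\{z_1,\dots,z_{i+1}\}$. Suppose that $z_1\ne v_{s-1}$.

First, let $z_1\in M_{j-1}$, and let $\ell$ be its value on $M_s\setminus\{z_1,z_2\}$. For
$j\le i<s$, the value of $z_1$ on $v_i$ is $\lambda_i$. So $z_2=v_p$ with $p\in\{j,j+1\}$ and
$\lambda_p=1-\ell$, and all other letters in this range equal $\ell$. Then $z_2$ has the value
$1-\ell$ on $M_{p-1}$, and the value $\ell$ on both $v_{p+2}$ and $v_{p+3}$. So it is not uniform on
$M_s\setminus\{z_1,z_2,z_3\}$, a contradiction.

Next, let $z_1=v_p$ with $j-1\le p\le s-2$. If $z_i=v_q$ with $a<q\le p$, its uniform value must be
its value $\lambda_q$ on the large set $M_{q-1}$, and hence $z_{i+1}=v_{q-1}$. So the sequence
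$z_1,z_2,\dots$ starts with $v_p,v_{p-1},\dots,v_a$. Therefore $v_q$ has the value $\lambda_q$ on
$v_r$ whenever $a<q\le p<r<s$. Taking $r=p+1$, we get
$$\lambda_p=1-\lambda_{p+1},\qquad \lambda_q=\lambda_{p+1}\quad\text{for $a<q<p$}.$$
If $p\le s-3$, then $r=p+2$ gives $\lambda_p=\lambda_{p+2}=\lambda_{p-1}$, a contradiction. So
$p=s-2$, and $\lambda$ is constant on $[a+1,s-3]$. This contradicts the change at $j$.\claimqed

\claim{Claim 3: If $\lambda$ changes at some $j\in[s+5,b-5]$, then $\psi_s(v_{s+1})=w_{s+1}$.}
Now put $z_i=\psi_s^{-1}(w_{s+i})$ and $A_i=M_s\cup\{z_1,\dots,z_i\}$. For $1\le i<b-s$, the only
splitter of $A_i$ in $X-v_s$ is $z_{i+1}$. Suppose that $z_1\ne v_{s+1}$.

First, let $z_1\notin M_{j+3}$. Then $z_1$ is uniform on $M_{j+2}$, with some value $\ell$. For
$s<i\le j+1$, the vertex $v_i$ splits $A_1$ if and only if $\lambda_i\ne\ell$. So $z_2=v_p$ with
$p\in\{j,j+1\}$ and $\lambda_p=1-\ell$, and all other letters in this range equal $\ell$. Then both
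$v_{s+1}$ and $v_{s+2}$ have the value $\ell$ on $M_s$ and $1-\ell$ on $z_2$. Both split $A_2$, a
contradiction.

Next, let $z_1=v_p$ with $s+2\le p\le j+2$. If $z_i=v_q$ with $q<b$, then $v_{q+1}$ splits $A_i$
by~\eqref{eq:letters}, unless it already lies in $A_i$. By induction, the sequence $z_1,z_2,\dots$
starts with $v_p,v_{p+1},\dots,v_b$. Therefore each $v_r$ with $s<r<p$ is uniform on
$M_s\cup\{v_p,\dots,v_{b-1}\}$. Taking $r=p-1$, we get
$$\lambda_p=1-\lambda_{p-1},\qquad \lambda_q=\lambda_{p-1}\quad\text{for $p<q<b$}.$$
If $p\ge s+3$, then $r=p-2$ gives $\lambda_p=\lambda_{p-2}=\lambda_{p+1}$, a contradiction. So
$p=s+2$, and $\lambda$ is constant on $[s+3,b-1]$. This contradicts the change at $j$.\claimqed

\medskip
Claims~2 and~3 also hold for $\mu$, by exchanging $X$ and $Y$. So we are done if, for some $s\in S$,
one of $\lambda$ and $\mu$ changes both in $[a+5,s-5]$ and in $[s+5,b-5]$. Suppose that there is no
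such $s$. Then the changes of $\lambda$ in $[a+5,b-5]$ lie in an interval with at most $10$ elements
of $S$, and likewise for $\mu$. We remove these two intervals from $[a+5,b-5]$. One of the at most
three remaining intervals contains at least $(|S|-30)/3$ elements of $S$. We rename it $[a,b]$ and
keep only the elements of $S$ in $[a+15,b-15]$. The size of $S$ still tends to infinity with $n$, and
both $\lambda$ and $\mu$ are now constant.

The two constants are equal. Indeed, if $\lambda=0$ and $\mu=1$, then $v_{s-1}$ has degree one in
$X[M_s]$, while all degrees in $Y[N_s]$ are at least two. After complementing both graphs if
necessary, we have $\lambda=\mu=0$.

\claim{Claim 4: For some $s\in S$, the map $\psi_s$ can be modified to satisfy Claim~1.}
Let $\Omega$ be the set of vertices outside $M_a$ adjacent to all of $M_a$. Since the letters are $0$,
replacing $M_a$ by any $M_s$ gives the same set. We define $\Omega'$ in $Y$ analogously, so
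$\psi_s(\Omega)=\Omega'$. Put $X^*=X-\Omega$ and $Y^*=Y-\Omega'$. A vertex of $X^*$ is \emph{plain} if
it is adjacent to all of $\Omega$ and has degree at most two in $X^*$. A \emph{thread} is a component
of the subgraph induced by the plain vertices. We use the same terms in $Y^*$, $X^*-v_s$ and
$Y^*-w_s$.

For $a<i<b$, the vertex $v_i$ is plain, and its neighbors in $X^*$ are $v_{i-1}$ and $v_{i+1}$. These
vertices lie in one thread $T$. It is a path, since no edge of $X^*-v_s$ leaves $M_s$. Deleting $v_s$
does not change which other vertices are plain. It cuts $T$ into a path $T_s^-\subseteq M_s$ ending in
$v_{s-1}$, and a path $T_s^+$ outside $M_s$ ending in $v_{s+1}$. Both have at least $14$ vertices. The
length of $T_s^-$ strictly increases with $s$, and the length of $T_s^+$ strictly decreases. We define
$U$, $U_s^-$ and $U_s^+$ in $Y^*$ in the same way.

The map $\psi_s$ sends threads of $X^*-v_s$ to threads of $Y^*-w_s$. As $\psi_s(M_s)=N_s$, the image
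of $T_s^\pm$ is either $U_s^\pm$ or a thread $R\ne U$ of $Y^*$. Such a thread $R$ has at least $14$
vertices, and its end $\psi_s(v_{s\pm1})$ has degree one in $Y^*$. Its first $13$ vertices from this
end form a limb of $Y$, whose root is the next vertex. By Lemma~\ref{lem:twelve}, $R$ contains a
non-cutting vertex, so there are at most $c$ such threads. By comparing lengths, each of them is the
image of $T_s^-$ for at most one $s$, and of $T_s^+$ for at most one $s$. If $|S|>2c$, we can choose
$s$ with
$$\psi_s(T_s^-)=U_s^-,\qquad\psi_s(T_s^+)=U_s^+.$$

The vertex $\psi_s(v_{s-1})$ is an end of $U_s^-$ and has degree one in $Y^*-w_s$. If it is not
$w_{s-1}$, then both ends have degree one, and $U_s^-$ is a component of $Y^*-w_s$. All its vertices
are adjacent to all of $\Omega'$, so reversing this path is an automorphism of $Y-w_s$ which preserves
$N_s$. We compose $\psi_s$ with this reversal. We treat $U_s^+$ in the same way.\claimqed

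\medskip
Claims~1 and~4 give $X\cong Y$.
\end{proof}

\section{Reconstruction of Permutation Graphs} \label{sec:graphs}

It remains to exclude that a permutation graph is hypomorphic to a graph outside the class. A graph is
a permutation graph if and only if both it and its complement are comparability graphs~\cite{dm}.
Gallai~\cite{gallai} listed all minimal non-comparability graphs; see also~\cite{trotter}. With
finitely many exceptions, each of them is, up to complementation, a cycle or a graph with the
following parts and no other edges:
\begin{itemize}
\item an induced path $p_1\dots p_m$;
\item $h\in\{1,2\}$ \emph{hubs} adjacent to all vertices of the path, and possibly to each other;
\item a vertex adjacent to $p_1$ and a vertex adjacent to $p_m$; if $h=2$, the former is also adjacent
to the first hub, and the latter to the second hub;
\item possibly one more vertex, adjacent to all hubs.
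\end{itemize}

\begin{lemma} \label{lem:recognition}
Every sufficiently large graph hypomorphic to a permutation graph is a permutation graph.
\end{lemma}

\begin{proof}
Let $Y$ be hypomorphic to a permutation graph $X$, and suppose that $Y$ is not a permutation graph.
All its cards are, so $Y$ or $\overline Y$ is a minimal non-comparability graph. A cycle is regular.
In the other graphs above, the degrees are $h$, $h+2$, and the common degree of the hubs, which is at
least $m$. So for large $n$, no two degrees of $Y$ differ by exactly one.

The graph $X$ has the same degree sequence. In a card of either graph, the neighbors of the deleted
vertex are thus exactly the vertices whose degree in the card does not occur in this sequence. Hence
any isomorphism of cards extends to an isomorphism $X\to Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $X$ be a sufficiently large permutation graph and let $Y$ be hypomorphic to it. By
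Lemma~\ref{lem:recognition}, $Y$ is a permutation graph. By Lemma~\ref{lem:excess}, we may assume that
both graphs are almost prime. Let $c$ be the constant from Lemma~\ref{lem:merge}. If $X$ has more than
$c$ non-cutting vertices, then $X\cong Y$ by Lemma~\ref{lem:merge}. Otherwise $X\cong Y$ by
Lemma~\ref{lem:restore}.
\end{proof}

\section{Reconstruction of Two-Dimensional Posets} \label{sec:posets}

We run the same argument on comparability graphs and check that the resulting isomorphism preserves
the order.

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Let $P$ be a sufficiently large poset of dimension at most two, and let $Q$ be hypomorphic to it.
Their comparability graphs $X$ and $Y$ are hypomorphic, so $X\cong Y$ by Theorem~\ref{thm:graphs}. If
$X$ or $\overline X$ is disconnected, then $P$ is disconnected or a linear sum, and it is
reconstructible by~\cite{kr1}. Otherwise, by Lemma~\ref{lem:gallai}, each of $P$ and $Q$ is obtained
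by substituting posets, its blocks, into a transitively oriented skeleton. We choose all isomorphisms
between cards to be order isomorphisms.

\emph{Case 1: $X$ is not almost prime.} We repeat the proof of Lemma~\ref{lem:excess}, reading $K$,
the blocks and the cards as posets. Inner cards are recognized from their comparability graphs, so $P$
and $Q$ have the same oriented skeleton $K$. It has at most four automorphisms. The rest of that proof
uses only this bound, Kelly's Lemma and the counting of blocks, which all hold for posets. So
$P\cong Q$.

\emph{Case 2: $X$ is almost prime with more than $c$ non-cutting vertices.} The isomorphism from
Lemma~\ref{lem:merge} agrees on each pair with an order isomorphism, so it preserves the order.

\emph{Case 3: $X$ is almost prime with at most $c$ non-cutting vertices.} The proof of
Lemma~\ref{lem:restore} gives a graph isomorphism $\varphi\colon X\to Y$. It agrees with an order
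isomorphism $\psi_s$ on $X-v_s$, except on those of $T_s^-$ and $T_s^+$ whose images were reversed in
Claim~4. Each such set is a module of $X-v_s$, and induces a path or the complement of a path on at
least $14$ vertices.

A non-singleton block $B$ avoids the cutting vertex $v_s$. It also avoids each reversed set $W$.
Otherwise $B\cap W$ would be a single vertex $u$, as $X[W]$ is prime and $|B|\le11$. Another vertex of
$B$ is uniform on $W$, so $u$ would be uniform on $W\setminus\{u\}$, which is impossible. Therefore
$\varphi$ preserves the order inside all blocks. By Lemma~\ref{lem:gallai}, it is an order isomorphism
as soon as it preserves the direction of one edge between different blocks.

If no set was reversed, we take any such edge avoiding $v_s$; it exists since the skeleton is not a
star. If exactly one was reversed, the other contains three consecutive roots. These are singleton
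blocks and span an edge of $X$, which we take.

If both were reversed, then $T$ is a module of $X$, so $X$ is a path or the complement of a path. The
two transitive orientations of the complement of a path are isomorphic, and so are those of a path
with an even number of vertices. The two orientations of a path with an odd number of vertices contain
different numbers of three-element subposets with a least element. So Kelly's Lemma gives $P\cong Q$.
\end{proof}

\section{Open Problems} \label{sec:problems}

Our thresholds come from the sunflower lemma, followed by a pigeonhole argument over $4^c$ pairs of
chains. They are far beyond the reach of a computer search.

\begin{problem}
Do Theorems~\ref{thm:graphs} and~\ref{thm:posets} hold with $n_0=3$ and $n_1=4$?
\end{problem}

A circle graph which is prime for the split decomposition also has an essentially unique
representation, and the split decomposition describes the automorphism groups of all circle
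graphs~\cite{kz}. However, the symmetries of a circle representation form a dihedral group of
unbounded order, so the first step in the proof of Lemma~\ref{lem:merge} fails.

\begin{problem}
Are all sufficiently large circle graphs reconstructible?
\end{problem}

\end{document}
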